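# A short construction of a small Dowker space in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Kojman–Shelah theorem that there is a Dowker space of cardinality and weight $\aleph_{\omega+1}$. It goes through an explicit Dowker space of cardinality $\aleph_2$ and uses no set theory beyond the basic properties of clubs in $\omega_2$. As a supplement, we show that all finite powers of this space are Dowker.

## 1. Introduction

We work in ZFC. A *Dowker space* is a normal Hausdorff space whose product with $[0,1]$ is not normal. A *P-space* is a space in which countable intersections of open sets are open. Our aim is a simple proof of the following theorem.

**Theorem A** (Kojman–Shelah [8]). *There is a Dowker space of cardinality $\aleph_{\omega+1}$ and weight $\aleph_{\omega+1}$. It can be taken collectionwise normal and of character $\aleph_\omega$.*

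### Previous results

Rudin [11] constructed the first ZFC Dowker space, of cardinality $\aleph_\omega^{\aleph_0}$. Balogh [1] constructed one of cardinality $2^{\aleph_0}$. Kojman and Shelah obtained Theorem A by using a pcf scale to cut out a closed subspace of Rudin's space. That method has recently been extended to larger cardinals [6, 7].

The best known bound is due to Carvalho and Rodrigues [2, Theorem D]. They construct in ZFC a collectionwise normal Dowker P-space of cardinality $\aleph_2$ and character $\aleph_1$, whose square is not normal. As reported in [2, §1], Kasai obtained a Dowker P-space of cardinality $\aleph_2$ with Dowker square from an additional guessing principle. Whether ZFC gives a Dowker space of cardinality $\aleph_1$ remains open.

### What is new

We define a topology on $X=\{\delta<\omega_2:\operatorname{cf}\delta=\omega_1\}\times\omega$ by one formula and prove the following.

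**Theorem B.** *$X$ is a collectionwise normal Dowker P-space of cardinality $\aleph_2$ and character at most $\aleph_1$.*

Theorem A follows by adding trivial summands. The existence of a space as in Theorem B is the result of [2]. Our contribution is this particular space and its short verification, given in full in Section 2. Section 3, which is not needed for Theorem A, proves more.

**Theorem C.** *$X^d$ is a Dowker space for every integer $d\ge1$.*

Thus $X$ is not homeomorphic to the space of [2], and a Dowker P-space of cardinality $\aleph_2$ with Dowker square exists without any guessing principle.

### Why the proof is simpler

The proof in [8] needs Shelah's scale theorem, Rudin's normality theorem, a proof that the subspace is closed, and a chain of elementary submodels. None of these is used here.

Constructions on $\kappa\times\omega$ in the style of de Caux [3], such as [10] and [2, §4], rest on showing that any two large closed sets meet. They use a guessing principle to force a closed set onto a prescribed level. We never need to know which level a closed set reaches. Our neighbourhoods are defined by a *maximum*, and taking the maximum with a large number sends any two given levels to the same level. The pigeonhole principle then replaces guessing. No ideals, oscillation theory or pressing down are needed.

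The comparison with [2] is based on its stated results and its Sections 2–4. I have not examined the details of its ZFC construction in Section 6, which has at least eighteen numbered items and also proves results not considered here. It may share ingredients with ours.

### Borrowed ideas

Besides the scheme of de Caux, we use Todorcevic's walks on ordinals [12]. Lemma 1 is their standard concatenation property. Maximizing a colouring along a walk is a known device in partition theory; compare [9]. The splitting of a stationary set is Ulam's argument, Lemma 4 is folklore, and the argument about $X\times[0,1]$ is Dowker's [4]. All of these are proved below. Topological terminology follows [5].

## 2. The proof

Write $m\vee n=\max\{m,n\}$, and put
$$S=\{\delta<\omega_2:\operatorname{cf}\delta=\omega_1\}.$$
An ordinal $\delta>0$ is a *limit point* of a set $A$ of ordinals if $\sup(A\cap\delta)=\delta$. We use three textbook facts: the limit points of an unbounded subset of $\omega_2$ form a club; an intersection of at most $\aleph_1$ clubs of $\omega_2$ is a club; and $S$ is stationary.

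### 2.1. Two functions

Fix $c:\omega_2\to\omega$ such that
$$\{\delta\in S:c(\delta)=m\}\text{ is stationary for every }m<\omega. \tag{1}$$

This only requires infinitely many disjoint stationary subsets of $S$. To find them, take injections $e_\delta:\delta\to\omega_1$ and let $S_{\alpha,\xi}=\{\delta\in S:\delta>\alpha,\ e_\delta(\alpha)=\xi\}$. For each $\alpha<\omega_2$, these $\aleph_1$ sets cover a tail of $S$, so one of them is stationary. Some $\xi$ serves for infinitely many $\alpha$, and for fixed $\xi$ the sets $S_{\alpha,\xi}$ are pairwise disjoint.

For $0<\delta<\omega_2$, fix a cofinal set $C_\delta\subseteq\delta$ of order type at most $\omega_1$, with $C_{\eta+1}=\{\eta\}$. Define $w(\alpha,\delta)\in\omega$ for $\alpha\le\delta<\omega_2$ by recursion on $\delta$:
$$w(\delta,\delta)=0,\qquad w(\alpha,\delta)=c(\delta)\vee w\bigl(\alpha,\min(C_\delta\setminus\alpha)\bigr)\quad\text{for }\alpha<\delta. \tag{2}$$

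**Lemma 1.** *If $\gamma\in S$ and $\gamma\le\delta<\omega_2$, there is $\zeta<\gamma$ such that*
$$w(\alpha,\delta)=w(\alpha,\gamma)\vee w(\gamma,\delta)\qquad\text{whenever }\zeta<\alpha\le\gamma.$$

*Proof.* We use induction on $\delta$. The case $\delta=\gamma$ is trivial. Let $\delta>\gamma$ and $\eta=\min(C_\delta\setminus\gamma)$. The set $C_\delta\cap\gamma$ is a proper initial segment of $C_\delta$, so it is countable and hence bounded in $\gamma$. Choose $\zeta<\gamma$ that bounds it and satisfies the lemma for $\eta$. If $\zeta<\alpha\le\gamma$, then $\min(C_\delta\setminus\alpha)=\eta$, so
$$w(\alpha,\delta)=c(\delta)\vee w(\alpha,\eta)=c(\delta)\vee w(\alpha,\gamma)\vee w(\gamma,\eta)=w(\alpha,\gamma)\vee w(\gamma,\delta).\qquad\square$$

### 2.2. The space

Let $X=S\times\omega$. For $(\delta,n)\in X$ and $\varepsilon<\delta$, put
$$\boxed{\,N_\varepsilon(\delta,n)=\{(\alpha,k)\in X:\ \varepsilon<\alpha\le\delta,\ \ k\vee w(\alpha,\delta)=n\}.\,}$$
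Call $U\subseteq X$ open if for every $x\in U$ some $N_\varepsilon(x)$ is contained in $U$.

The sets $N_\varepsilon(\delta,n)$ decrease as $\varepsilon$ increases, and their intersection is $\{(\delta,n)\}$. Since $\operatorname{cf}\delta=\omega_1$, we have defined a topology in which countable intersections of open sets are open.

**Lemma 2.** *Every set $N=N_\varepsilon(\delta,n)$ is clopen.*

*Proof.* Given $y=(\gamma,m)\in X$, we find $\zeta<\gamma$ such that $N_\zeta(y)$ is contained in $N$ or disjoint from $N$. If $\gamma\le\varepsilon$, any $\zeta$ works. If $\gamma>\delta$, take $\zeta=\delta$. Otherwise, take $\zeta\ge\varepsilon$ as in Lemma 1. Every $(\alpha,k)\in N_\zeta(y)$ then satisfies $\varepsilon<\alpha\le\delta$ and
$$k\vee w(\alpha,\delta)=k\vee w(\alpha,\gamma)\vee w(\gamma,\delta)=m\vee w(\gamma,\delta).$$
So $(\alpha,k)\in N$ if and only if $y\in N$. $\square$

Thus the sets $N_\varepsilon(x)$ form a clopen base at $x$. It follows that $X$ is a Hausdorff P-space of cardinality $\aleph_2$, character at most $\aleph_1$ and weight at most $\aleph_2$. Two further facts are immediate from the definition of the neighbourhoods.

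* For $\varepsilon<\omega_2$, the set $X_{\le\varepsilon}=\{(\alpha,k)\in X:\alpha\le\varepsilon\}$ and its complement $X_{>\varepsilon}$ are open.
* For $n<\omega$, the set $D_n=\{(\alpha,k)\in X:k\ge n\}$ is closed, because $(\alpha,k)\in N_\varepsilon(\delta,m)$ implies $k\le m$.

Call a subset of $X$ *bounded* if it lies in some $X_{\le\varepsilon}$, or equivalently if it has cardinality at most $\aleph_1$.

### 2.3. The key lemma

**Lemma 3.** *Any two unbounded closed sets $F,G\subseteq X$ meet.*

*Proof.* We first observe:

> $(*)$ If $\delta\in S$ is a limit point of $A\subseteq S$, there is $n\ge c(\delta)$ such that $(\delta,k\vee n)\in\overline{A\times\{k\}}$ for every $k<\omega$.

Indeed, since $\operatorname{cf}\delta=\omega_1$, there is $n$ such that $w(\alpha,\delta)=n$ for cofinally many $\alpha\in A\cap\delta$. By (2), $n\ge c(\delta)$. For each such $\alpha$ above a given $\varepsilon<\delta$, we have $(\alpha,k)\in N_\varepsilon(\delta,k\vee n)$. This proves $(*)$.

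Write $F_i=\{\alpha:(\alpha,i)\in F\}$ and $G_j=\{\alpha:(\alpha,j)\in G\}$. Some $F_k$ and some $G_l$ are unbounded in $\omega_2$, so they have unboundedly many common limit points in $S$. By $(*)$, each of these points lies in $F_i\cap G_j$ for some $i,j$. Hence we can fix $i,j$ such that $B=F_i\cap G_j$ is unbounded.

By (1), $B$ has a limit point $\delta\in S$ with $c(\delta)\ge i\vee j$. Apply $(*)$ to $B$. The resulting $n$ satisfies $i\vee n=j\vee n=n$, so
$$(\delta,n)\in\overline{B\times\{i\}}\cap\overline{B\times\{j\}}\subseteq F\cap G.\qquad\square$$

### 2.4. Proof of Theorem B

**Lemma 4.** *Let $L$ be a P-space with a clopen base and $|L|\le\aleph_1$. Every open cover of $L$ is refined by a partition into clopen sets.*

*Proof.* Refine the cover to a clopen cover $\{V_\xi:\xi<\omega_1\}$, allowing repetitions. The sets $V_\xi\setminus\bigcup_{\eta<\xi}V_\eta$ are clopen, since each of these unions is countable. The nonempty ones form the required partition. $\square$

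**$X$ is collectionwise normal.** Let $\mathcal F$ be a discrete family of nonempty closed sets. The union of any subfamily is closed. So $|\mathcal F|\le\aleph_1$, since otherwise the unions of two disjoint subfamilies of size $\aleph_2$ would contradict Lemma 3. By Lemma 3 again, at most one member of $\mathcal F$ is unbounded. Hence some $X_{>\varepsilon}$ meets at most one member of $\mathcal F$.

By Lemma 4, partition $X_{\le\varepsilon}$ into clopen sets, each meeting at most one member of $\mathcal F$. Add $X_{>\varepsilon}$ as one more piece. For $F\in\mathcal F$, let $U_F$ be the union of the pieces that meet $F$. The sets $U_F\supseteq F$ are open and pairwise disjoint.

**$X\times[0,1]$ is not normal.** The closed sets $D_n$ decrease and have empty intersection. Therefore
$$H=\bigcup_{n<\omega}D_n\times\{2^{-n}\}$$
is closed, and it is disjoint from the closed set $X\times\{0\}$.

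Let $U\supseteq H$ be open. For each $n$, the closed set $\{x:(x,2^{-n})\notin U\}$ misses the unbounded closed set $D_n$, so it is bounded by Lemma 3. Countably many bounded sets cannot cover $X$. Hence some $x$ satisfies $(x,2^{-n})\in U$ for all $n$, and then $(x,0)\in\overline U$. So $H$ and $X\times\{0\}$ cannot be separated by open sets. $\square$

### 2.5. Proof of Theorem A

Let $Z$ be the topological sum of $X$ and a discrete space of cardinality $\aleph_{\omega+1}$. Then $Z$ is Hausdorff and collectionwise normal, and its cardinality and weight are $\aleph_{\omega+1}$. The product $Z\times[0,1]$ is not normal, because it contains $X\times[0,1]$ as a closed subspace.

The character of $Z$ is at most $\aleph_1$. To make it exactly $\aleph_\omega$, add for each $1\le n<\omega$ a summand $\omega_n+1$ in which $\omega_n$ has its usual neighbourhoods and all other points are isolated. This summand is Hausdorff and has cardinality, weight and character $\aleph_n$. It is collectionwise normal because it has only one non-isolated point. The other properties of $Z$ are therefore unchanged. $\square$

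## 3. Supplement: finite powers

We prove Theorem C. For $d\ge 1$, the space $X^d$ contains a closed copy of $X$, so $X^d\times[0,1]$ is not normal. It remains to show that $X^d$ is normal.

Call a Hausdorff space $L$ *small* if $|L|\le\aleph_1$ and every point has a decreasing clopen neighbourhood base $\langle V_\xi:\xi<\omega_1\rangle$, with repetitions allowed. Small spaces are P-spaces, so Lemma 4 applies to them. A one-point space is small, each $X_{\le\varepsilon}$ is small, and a product of two small spaces is small.

We show by induction on $d\ge0$ that *$L\times X^d$ is normal for every small $L$*. The case $d=0$ follows from Lemma 4. Let $d\ge1$, and let $F,G\subseteq L\times X^d$ be disjoint closed sets.

**Claim.** *For each $y\in L$ there are an open set $V\ni y$ and $\varepsilon<\omega_2$ such that $V\times(X_{>\varepsilon})^d$ misses $F$ or misses $G$.*

*Proof.* Suppose this fails at $y$, and let $\langle V_\xi:\xi<\omega_1\rangle$ be a decreasing clopen base at $y$. For each $\varepsilon<\omega_2$ and $\xi<\omega_1$, choose a point of $F$ and a point of $G$ in $V_\xi\times(X_{>\varepsilon})^d$. For fixed $\varepsilon$, the ordinal coordinates of these points are bounded by some $h(\varepsilon)<\omega_2$.

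Unboundedly many $\beta\in S$ are closed under $h$. For such a $\beta$, and all $\varepsilon<\beta$ and $\xi<\omega_1$, both $F$ and $G$ meet
$$V_\xi\times(X_{>\varepsilon}\cap X_{\le\beta})^d=\bigcup_{\vec k\in\omega^d}\Bigl(V_\xi\times\prod_{i=1}^dN_\varepsilon(\beta,k_i)\Bigr). \tag{3}$$

Write $p(\beta,\vec k)=(y,(\beta,k_1),\dots,(\beta,k_d))$. Then $p(\beta,\vec k)\in F$ for some $\vec k$. Otherwise, each of these countably many points would have a neighbourhood $V_\xi\times\prod_iN_\varepsilon(\beta,k_i)$ missing $F$. A single pair $\xi<\omega_1$, $\varepsilon<\beta$ would work for all of them, and $F$ would miss the set (3). Likewise, $p(\beta,\vec l)\in G$ for some $\vec l$.

Fix $\vec k,\vec l$ that serve for all $\beta$ in an unbounded set $B\subseteq S$. By (1), choose a limit point $\delta\in S$ of $B$ such that $c(\delta)$ is at least every entry of $\vec k$ and $\vec l$. Choose $n\ge c(\delta)$ such that $w(\beta,\delta)=n$ for cofinally many $\beta\in B\cap\delta$.

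For each such $\beta$ above a given $\varepsilon<\delta$, all the points $(\beta,k_i)$ and $(\beta,l_i)$ lie in $N_\varepsilon(\delta,n)$. Hence $(y,(\delta,n),\dots,(\delta,n))\in\overline F\cap\overline G$, a contradiction. $\square$

Since $|L|\le\aleph_1$, one $\varepsilon$ works in the Claim for all $y$. By Lemma 4, $L$ has a partition into clopen sets $V$ such that each $V\times(X_{>\varepsilon})^d$ misses $F$ or misses $G$. So the traces of $F$ and $G$ on the clopen set $L\times(X_{>\varepsilon})^d$ can be separated.

The complement of this set is a union of $d$ clopen copies of $(L\times X_{\le\varepsilon})\times X^{d-1}$, each normal by the induction hypothesis. Taking successive differences partitions the complement into finitely many clopen normal subspaces. Separating $F$ and $G$ on each piece completes the induction. Taking $L$ to be a point gives Theorem C. $\square$
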